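\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Span}{span}
\newcommand{\Go}{G^{(0)}}
\newcommand{\osupp}{\supp^{\circ}}

\title[Submodules of normalizers]{A short proof of Komura's theorem on submodules of normalizers in groupoid C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an effective \'etale groupoid. Komura proved that a closed left $C_0(\Go)$-submodule of $C^*_r(G)$ is a closed linear span of normalizers exactly when it is the closure of $C_c(U)$ for an open set $U\subset G$. We give a short, self-contained proof. Both implications come from one formula, which expands a compactly supported function in prescribed normalizers. No result on normalizers is quoted: that they are supported on bisections is obtained by evaluating one instance of the associative law at one point.
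\end{abstract}

\maketitle

\section{Introduction}

A recurring problem about an \'etale groupoid $G$ is to describe subspaces of $C^*_r(G)$ by subsets of $G$. The usual tool is Kumjian's notion of a normalizer \cite{Kumjian}. Renault showed that, for effective $G$, the normalizers are the elements supported on bisections (\cite[Proposition 4.8]{Renault08}; see \cite[Lemma 5.4]{BFPR} for the statement without second countability). The authors of \cite{BEFPR} matched the intermediate C*-subalgebras spanned by normalizers with the open subgroupoids containing $\Go$. Komura then passed from subalgebras to modules. The first main theorem of \cite{Komura} says that the closed left $C_0(\Go)$-submodules spanned by normalizers are exactly the spaces $\overline{C_c(U)}$ with $U\subset G$ open, and it is applied there to slices and to discrete group coactions. A related later result is \cite[Proposition 3.17]{LQH}, which treats bimodules spanned by elements already assumed to be supported on bisections. The purpose of this note is to simplify the proof of Komura's theorem (Theorem \ref{main}).

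The proof in \cite{Komura} has four ingredients. It quotes Renault's result, whose proof goes through the partial homeomorphism induced by a normalizer. It approximates a normalizer by cut-offs, with a separate lemma for the estimates. It uses a subordinate partition of unity in each implication. Finally, it divides by a normalizer along a local inverse of the range map.

We replace the last two ingredients by the formula
\[
f=\sum_{i=1}^k E(hn_i^*)\,n_i,\qquad h=\frac{f}{|n_1|^2+\dots+|n_k|^2}.
\]
Here $f\in C_c(G)$, the $n_i$ are any normalizers without a common zero on $\supp(f)$, the function $h$ is defined pointwise, and $E$ is restriction to $\Go$. The coefficients $E(hn_i^*)$ lie in $C_0(\Go)$ automatically, so nothing has to be localized or transported to the unit space, and the same formula serves both implications. The approximation lemma reduces to the C*-identity, and Renault's result is proved in a few lines from the definition of a normalizer. From the theory of groupoid C*-algebras we use only that their elements are functions which multiply by convolution.

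Our contribution is the argument as a whole, and its pieces have antecedents. The values of $E(n^*a)$ are computed in \cite[Section 4]{Renault08}, and the elements $nE(n^*a)$ serve as Fourier coefficients in \cite{DP} and \cite[Proposition 4.3]{BEFPR}. Dividing by a sum of squares is a familiar way to produce weights that add up to one. The equality of the reduced and supremum norms on a bisection is well known (see \cite{Sims}). The identity in the proof of Lemma \ref{bisection} is the one underlying Kumjian's partial homeomorphisms \cite{Kumjian}, and supports of normalizers are studied by algebraic means in \cite{Steinberg}. The open set attached to a module is the same as in \cite{Komura}.

Section \ref{prelim} fixes the notation. Section \ref{mainsection} contains two lemmas on normalizers and the proof of the theorem.

\section{Preliminaries}\label{prelim}

We collect the standard material that is needed, none of which involves effectiveness beyond its definition. A general reference is \cite{Sims}.

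\subsection{\'Etale groupoids}

Throughout, $G$ is a locally compact Hausdorff \'etale groupoid with unit space $\Go$, domain map $d$ and range map $r$. No countability is assumed. Put $G_x=d^{-1}(x)$ and $G^x=r^{-1}(x)$ for $x\in\Go$. The set $\Go$ is open and closed. If $S,T\subset G$ are open, then so are $S^{-1}$ and
\[
ST=\{\alpha\beta\mid \alpha\in S,\ \beta\in T,\ d(\alpha)=r(\beta)\}.
\]

A set $S\subset G$ is a \emph{bisection} if $r$ and $d$ are injective on $S$, or equivalently if $S^{-1}S\cup SS^{-1}\subset\Go$. The open bisections form a basis of $G$. We call $G$ \emph{effective} if every open set contained in $\Iso(G)=\{\gamma\in G\mid d(\gamma)=r(\gamma)\}$ is contained in $\Go$.

\subsection{Groupoid C*-algebras}

The space $C_c(G)$ is a *-algebra under
\begin{equation}\label{conv}
(ab)(\gamma)=\sum_{\alpha\beta=\gamma}a(\alpha)b(\beta),\qquad a^*(\gamma)=\overline{a(\gamma^{-1})}.
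\end{equation}
For $x\in\Go$, let $\lambda_x$ be its representation on $\ell^2(G_x)$ by left convolution. The completion of $C_c(G)$ in the norm $\|a\|=\sup_x\|\lambda_x(a)\|$ is $C^*_r(G)$. For an open set $U\subset G$, we regard $C_c(U)$ as a subspace of $C_c(G)$ through extension by zero, and $\overline{C_c(U)}$ is its closure in $C^*_r(G)$.

\begin{prop}[{\cite[Proposition II.4.2]{Renault80}}]
The identity map of $C_c(G)$ extends to an injective contraction $C^*_r(G)\to C_0(G)$. When elements of $C^*_r(G)$ are viewed as functions in this way, \eqref{conv} holds for all $a,b\in C^*_r(G)$, with absolutely convergent sums.
\end{prop}

\begin{proof}
For $a\in C_c(G)$ and $\alpha,\beta\in G_x$, the $(\alpha,\beta)$ entry of the matrix $\lambda_x(a)$ is $a(\alpha\beta^{-1})$. Hence $\|a\|_\infty\leq\|a\|$, so the extension exists, and by continuity the entries have this form for all $a\in C^*_r(G)$. Injectivity follows, and \eqref{conv} is the rule for products and adjoints of matrices.
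\end{proof}

We write $\osupp(a)=\{\gamma\in G\mid a(\gamma)\neq0\}$, which is an open set. Juxtaposition always denotes the product of $C^*_r(G)$. The pointwise product is written $a\cdot b$, and $|a|^2$ is the function $\gamma\mapsto|a(\gamma)|^2$.

For $f\in C_c(\Go)$ the matrices $\lambda_x(f)$ are diagonal, so $\|f\|=\|f\|_\infty$. Thus
\[
D=C_0(\Go)
\]
is a C*-subalgebra of $C^*_r(G)$. Since $\Go$ is closed, $E(a)=a|_{\Go}$ belongs to $D$ for every $a\in C^*_r(G)$. In particular, $a\in D$ if and only if $a$ vanishes off $\Go$. For $a,b\in C^*_r(G)$, $f\in D$ and $x\in\Go$, formula \eqref{conv} gives
\begin{gather}
(fa)(\gamma)=f(r(\gamma))a(\gamma),\qquad (af)(\gamma)=a(\gamma)f(d(\gamma)),\label{module}\\
(ab^*)(x)=\sum_{\gamma\in G^x}a(\gamma)\overline{b(\gamma)}.\label{inner}
\end{gather}

\begin{defi}
A \emph{normalizer} is an element $n\in C^*_r(G)$ with $nDn^*\subset D$ and $n^*Dn\subset D$.
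\end{defi}

If $n$ is a normalizer, then clearly so are $n^*$ and $fn$ for $f\in D$.

\section{Main theorem}\label{mainsection}

We first examine a single normalizer, and then all the normalizers in a module at once.

\subsection{Normalizers and bisections}

The statement of the first lemma is due to Renault.

\begin{lem}[cf.\ {\cite[Proposition 4.8]{Renault08}}]\label{bisection}
If $G$ is effective and $n$ is a normalizer, then $S=\osupp(n)$ is a bisection.
\end{lem}

\begin{proof}
Suppose that $\alpha,\beta\in S$ have the same range $x$ but different domains. Choose $f,g\in D$ with $f\geq0$, $f(d(\alpha))=g(x)=1$ and $f(d(\beta))=0$. Since $nfn^*$ and $n^*gn$ lie in $D$, we can evaluate $(nfn^*)gn=nf(n^*gn)$ at $\beta$ by \eqref{module}:
\[
(nfn^*)(x)\,n(\beta)=n(\beta)\,f(d(\beta))\,(n^*gn)(d(\beta))=0.
\]
This is impossible, because $n(\beta)\neq0$ and $(nfn^*)(x)\geq|n(\alpha)|^2>0$ by \eqref{inner}. Hence the open set $S^{-1}S$ lies in $\Iso(G)$, and so in $\Go$. Replacing $n$ by $n^*$ gives $SS^{-1}\subset\Go$.
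\end{proof}

\begin{lem}\label{formula}
Let $n\in C^*_r(G)$ be such that $S=\osupp(n)$ is a bisection. Then
\begin{enumerate}
\item[(i)] $n$ is a normalizer,
\item[(ii)] $n\in\overline{C_c(S)}$, and
\item[(iii)] $E(an^*)\,n=|n|^2\cdot a$ for all $a\in C^*_r(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The elements of $nDn^*$ and $n^*Dn$ vanish off $SS^{-1}\cup S^{-1}S\subset\Go$.

(ii) If $b\in C^*_r(G)$ vanishes off $S$, then likewise $bb^*\in D$. Each $G^x$ meets $S$ at most once, so \eqref{inner} gives $\|b\|^2=\|bb^*\|_\infty=\|b\|_\infty^2$. Thus $\|n-v\|=\|n-v\|_\infty$ for $v\in C_c(S)$, and this can be made arbitrarily small since $n\in C_0(S)$.

(iii) Both sides vanish off $S$. For $\gamma\in S$ we have $G^{r(\gamma)}\cap S=\{\gamma\}$, so by \eqref{module} and \eqref{inner} the left side takes the value $a(\gamma)\overline{n(\gamma)}n(\gamma)$ at $\gamma$.
\end{proof}

\subsection{$C_0(\Go)$-submodules spanned by normalizers}

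\begin{thm}[Komura \cite{Komura}]\label{main}
Suppose that $G$ is effective. For a closed left $C_0(\Go)$-submodule $M$ of $C^*_r(G)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $M$ is the closed linear span of a set of normalizers.
\item[(b)] $M=\overline{C_c(U)}$ for some open set $U\subset G$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $N$ be the set of normalizers in $M$, and put $W=\bigcup_{n\in N}\osupp(n)$. By Lemma \ref{bisection}, Lemma \ref{formula} applies to every $n\in N$. We claim that
\begin{equation}\label{sandwich}
C_c(W)\subset\Span N\subset\overline{C_c(W)}.
\end{equation}
The second inclusion is Lemma \ref{formula}(ii). For the first, let $f\in C_c(W)$. By compactness there are $n_1,\dots,n_k\in N$ such that $p=\sum_i|n_i|^2$ is strictly positive on $\supp(f)$. Then $h=f/p$, taken to be zero off $\supp(f)$, lies in $C_c(G)$. By Lemma \ref{formula}(iii),
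\[
f=\sum_{i=1}^k|n_i|^2\cdot h=\sum_{i=1}^kE(hn_i^*)\,n_i,
\]
and each term lies in $DN\subset N$. This proves \eqref{sandwich}.

If (a) holds, then $M=\overline{\Span N}=\overline{C_c(W)}$, which is (b). If (b) holds, then each $\gamma\in U$ lies in an open bisection $V\subset U$, and a function in $C_c(V)$ that is nonzero at $\gamma$ belongs to $N$ by Lemma \ref{formula}(i). So $U\subset W$, and $M\subset\overline{C_c(W)}=\overline{\Span N}\subset M$, which gives (a).
\end{proof}

\begin{rem}\label{unique}
By \eqref{module}, each space $\overline{C_c(U)}$ is a $D$-bimodule. Since point evaluations are continuous, $U$ is the union of the open supports of its elements. Hence, for effective $G$, the map $U\mapsto\overline{C_c(U)}$ is a bijection from the open subsets of $G$ onto the closed left $D$-submodules spanned by normalizers, and all of these are bimodules.
\end{rem}

\begin{rem}
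The content of Lemma \ref{bisection} cannot be avoided, because the theorem implies it. Indeed, let $G$ be any \'etale groupoid for which (a) implies (b), and let $n$ be a normalizer with open support $S$. The module $\overline{Dn}$ satisfies (a), so it equals $\overline{C_c(S)}$ by the description of $U$ in Remark \ref{unique}. If $\alpha,\beta\in S$ have the same range, then \eqref{module} gives $a(\alpha)n(\beta)=a(\beta)n(\alpha)$ for all $a\in\overline{Dn}$. As this holds for all $a\in C_c(S)$, we get $\alpha=\beta$. Applying the same reasoning to $n^*$ shows that $S$ is a bisection.

By \cite[Theorem 3.1]{LBH}, an \'etale groupoid is effective if the open support of every normalizer is a bisection. So the conclusion of Theorem \ref{main} holds only for effective groupoids.
\end{rem}

\end{document}
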